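\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pref}{\succcurlyeq}
\newcommand{\tops}{\mathrm{top}}

\title{A Short Proof of the Characterization of Approval-IRV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approval-IRV extends Instant Runoff Voting to ballots that contain
indifferences. In every round, it removes a candidate who is ranked first,
alone or jointly, on the fewest ballots. Delemazure and Peters (2024) proved
that it is the only elimination scoring rule that is independent of clones and
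respects cohesive majorities. Their proof determines the score vectors of
eleven small order types individually and reaches the others by three
inductions.

We give a short, self-contained proof of their theorem. The uniqueness argument
has no induction and treats all order types at once. For each number of
candidates, the majority axiom leaves two possibilities, one of which is
approval scoring. A single application of independence of clones shows that the
same possibility occurs for all numbers of candidates, and one profile on four
candidates excludes the unwanted one.
\end{abstract}

\section{Introduction}

Under Instant Runoff Voting (IRV), voters rank the candidates, and a candidate
with the fewest first places is removed again and again until one is left. If
voters may rank candidates equally, we must decide what a shared first place is
worth. \emph{Approval-IRV} gives a full point to each candidate sharing it,
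while \emph{Split-IRV} divides one point among them. Both belong to the class
of \emph{elimination scoring rules}, in which the points awarded by a ballot
can depend in any way on its \emph{order type}, the list of the sizes of its
indifference classes.

The main theorem of \citet{DP24} singles out Approval-IRV in this class by two
axioms. \emph{Independence of clones} says that replacing a candidate by
several similar ones does not affect the result. \emph{Respect for cohesive
majorities} says that if a majority of the voters have a top choice in common,
then every winner is a top choice of at least one of them.

\begin{introtheorem}[\citealp{DP24}]
If at least four candidates are available, then an elimination scoring rule is
independent of clones and respects cohesive majorities if and only if it is
Approval-IRV.
\end{introtheorem}

The difficulty lies in uniqueness. Every order type has its own unknown score
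vector, and the axioms constrain only the final winners. To learn about the
scores used in the first round, one therefore has to control all later rounds,
whose scores are also unknown.

\medskip\noindent
\textbf{Prior discussion in the literature.}\:
Elimination scoring rules for linear orders were studied by \citet{Smith73}.
Independence of clones is due to \citet{Tideman87}, who showed that IRV
satisfies it. \citet{FBC14} characterized IRV among elimination scoring rules
by this axiom, and \citet{Lederer26} has recently characterized IRV without
assuming a scoring structure. Both characterizations concern rules that take
linear orders and return rankings, so that the candidate eliminated first can
be read off from the output. They do not apply in the present setting.

The only earlier proof of the theorem that we know is the original one
\citep[Appendix~A.2]{DP24}. It controls the later rounds by induction on the
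number of candidates. As base cases, it determines the score vectors of the ten
nontrivial order types on three or four candidates and of the type $(2,1,2)$.
Separate inductions deal with linear orders, dichotomous orders, and the
remaining types. In total, it uses about thirty families of profiles.

\medskip\noindent
\textbf{Our results.}\:
We prove the theorem in the same generality from five small constructions. The
first idea is to let the majority axiom control the later rounds. If, after one
elimination, most of the voters who still express any preference have the same
unique favorite, then that candidate wins, whatever scores are used from then
on. This allows us to study each number of candidates separately.

The second idea is a block of six voters. Provided that two particular scores
satisfy one inequality, adding many copies of this block turns \emph{any}
deviation from approval scoring into a violation of the majority axiom
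(Lemma~\ref{lem:dichotomy}). This replaces the case analysis over order types.
It then remains to establish that one inequality, which takes two profiles
(Lemmas~\ref{lem:link} and~\ref{lem:four}). Independence of clones is used only
once, and only for clones that every voter ranks equally, so the uniqueness
statement becomes slightly stronger (Theorem~\ref{thm:main}).

We use no earlier result without proof, but several ingredients come from
\citet{DP24}. Propositions~\ref{prop:clones} and~\ref{prop:majority}, which
show that Approval-IRV satisfies the axioms, are their results, and we give
condensed forms of their arguments. The profile $u+qH$ in
Lemma~\ref{lem:dichotomy} extends a three-candidate profile from their
treatment of linear orders. They also set $q+1$ votes of one type against $q$
votes of another, for particular pairs of types, and the profile in
Lemma~\ref{lem:four} is a variant of the one in their Step~1.4. Outweighing a
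fixed profile by many copies of another is a classical device for scoring rules
\citep{Smith73,Young75}.

\section{Preliminaries}

We work in the model of \citet{DP24}. There is a finite or infinite supply of
at least four candidates. An election involves a finite non-empty set $C$ of
them and any finite positive number of voters. The letter $m$ always denotes a
number of candidates that does not exceed the supply.

\paragraph{Weak orders.}
A \emph{vote} is a weak order $\pref$ on $C$, that is, a complete and
transitive relation. We write it as the list $C_1\succ\dots\succ C_k$ of its
indifference classes, and call $(|C_1|,\dots,|C_k|)$ its \emph{order type}. The
type is \emph{nontrivial} if $k\ge2$. Classes are written by juxtaposition: for
candidates $a,d$ and a set $B$, the vote $dB\succ a$ is
$(\{d\}\cup B)\succ\{a\}$.

A \emph{profile} $P$ contains one vote $\pref_i$ for each voter $i$, whose
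first class is denoted by $\tops_i$. We write $P|_R$ for the restriction of $P$
to $R\subseteq C$, and $P-c$ for $P|_{C\setminus\{c\}}$. The profile $P+qQ$
consists of $P$ together with $q$ copies of the profile $Q$. We identify a vote
with the profile that contains only this vote.

\paragraph{Scoring systems.}
A \emph{scoring system} $s$ assigns to each order type $\tau$ with $k$ classes
a real vector $s(\tau)$ with $s(\tau)_1\ge\dots\ge s(\tau)_k=0$. A vote of type
$\tau$ awards $s(\tau)_j$ points to every candidate in its $j$th class. In
particular, a completely indifferent voter awards no points. The \emph{score}
$S_P(c)$ is the total number of points that $c$ receives in $P$. A candidate of
minimum score is called \emph{lowest}.

\paragraph{Voting rules.}
A \emph{voting rule} $f$ selects a non-empty set $f(P)\subseteq C$ of winners
for each profile $P$. The \emph{elimination scoring rule} of $s$ selects the
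only candidate if $|C|=1$, and otherwise it selects
\begin{equation}\label{eq:rule}
  f(P)=\bigcup_{c\text{ lowest in }P} f(P-c).
\end{equation}
Thus a candidate wins if it survives under some way of breaking ties.
\emph{Approval-IRV} is the rule with $s(\tau)=(1,0,\dots,0)$ for all nontrivial
$\tau$. Its lowest candidates are those that minimize the \emph{approval count}
$|\{i:c\in\tops_i\}|$, since completely indifferent voters contribute equally
to all of these counts.

\section{Independence of clones and respect for cohesive majorities}

We first state the two axioms and check that Approval-IRV satisfies them. We
then show that no other elimination scoring rule does.

\subsection{Independence of clones}

A non-empty set $X\subseteq C$ is a \emph{clone set} of $P$ if, for each
$c\in C\setminus X$, each voter ranks all of $X$ above $c$, all of $X$ equal to
$c$, or all of $X$ below $c$. Given $\hat x\in X$, let $\pi\colon C\to C$ be
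the map that sends all of $X$ to $\hat x$ and fixes the other candidates.

\begin{definition}
A voting rule $f$ is \emph{independent of clones} if
$\pi(f(P))=f(P|_{\pi(C)})$ for every profile $P$, every clone set $X$ of $P$,
and every $\hat x\in X$.
\end{definition}

In words, when all clones but $\hat x$ are deleted, the winners outside $X$
stay the same, and $\hat x$ wins exactly if some clone won before.

\begin{proposition}\label{prop:clones}
Approval-IRV is independent of clones.
\end{proposition}

\begin{proof}
Fix $P$, $X$, and $\hat x$. For non-empty $R\subseteq C$, let $F(R)$, $L(R)$,
and $A_R$ denote the winners, the lowest candidates, and the approval counts in
$P|_R$. Call $c\in R$ \emph{redundant} if it is one of at least two members of
$X$ in $R$. Since $X$ is a clone set, $c\pref_i e$ is equivalent to
$\pi c\pref_i\pi e$ whenever $\pi c\ne\pi e$. Hence, for all $c\in R$,
\begin{equation}\label{eq:counts}
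  A_R(c)\le A_{\pi R}(\pi c),\quad\text{with equality if $c$ is not redundant.}
\end{equation}

We show $\pi F(R)=F(\pi R)$ by induction on $|R|$. This is clear for $|R|=1$.
For $|R|\ge2$, equation~\eqref{eq:rule} and the induction hypothesis give
\[
  \pi F(R)=\bigcup_{c\in L(R)}F\bigl(\pi(R\setminus\{c\})\bigr).
\]
A redundant $c\in L(R)$ contributes $F(\pi R)$ to this union. Any other
$c\in L(R)$ has $\pi c\in L(\pi R)$ by~\eqref{eq:counts}, and contributes
$F(\pi R\setminus\{\pi c\})\subseteq F(\pi R)$. So we are done if $L(R)$
contains a redundant candidate. If it does not, then $A_R$ and $A_{\pi R}$ have
the same minimum, and by~\eqref{eq:counts} every $e\in R$ with
$\pi e\in L(\pi R)$ lies in $L(R)$. Thus $\pi L(R)=L(\pi R)$, and the union
equals $F(\pi R)$ by~\eqref{eq:rule}.
\end{proof}

\subsection{Respecting cohesive majorities}

\begin{definition}
A voting rule $f$ \emph{respects cohesive majorities} if
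$f(P)\subseteq\bigcup_{i\in M}\tops_i$ for every profile $P$ and every set $M$
of more than half of its voters with $\bigcap_{i\in M}\tops_i\ne\emptyset$.
\end{definition}

Say that voter $i$ \emph{backs $a$ against $d$} if $a\in\tops_i$ and
$d\notin\tops_i$. The axiom says precisely that $d$ loses whenever there is a
candidate $a$ whom more than half of the voters back against $d$.

\begin{proposition}\label{prop:majority}
Approval-IRV respects cohesive majorities.
\end{proposition}

\begin{proof}
Suppose that more than half of the $n$ voters back $a$ against $d$. As long as
both candidates are present, the approval count of $a$ is above $n/2$ and that
of $d$ is below $n/2$. So $a$ cannot be eliminated while $d$ is present, and
$d$ loses.
\end{proof}

\subsection{Characterization}

\begin{theorem}\label{thm:main}
If at least four candidates are available, then an elimination scoring rule is
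independent of clones and respects cohesive majorities if and only if it is
Approval-IRV. This remains true if independence of clones is required only for
clone sets whose members are ranked equally by every voter.
\end{theorem}

For the rest of this section, let $f$ be an elimination scoring rule that
respects cohesive majorities, and let $s$ be its scoring system. For $m\ge3$,
we write a set of $m$ candidates as $\{a,d\}\cup B$ with $|B|=m-2$. To each
vote on this set we attach two numbers,
\[
  \mu=\begin{cases}
    +1&\text{if it backs $a$ against $d$,}\\
    -1&\text{otherwise,}
  \end{cases}
  \qquad
  \nu=\begin{cases}
    +1&\text{if $d\succ b$ for all $b\in B$,}\\
    \phantom{+}0&\text{if $d\sim b$ for all $b\in B$,}\\
    -1&\text{otherwise.}
  \end{cases}
\]
Let $\mu(P)$ and $\nu(P)$ be their sums over the votes in $P$.

\begin{lemma}\label{lem:margins}
If $\nu(P)>0$, then $f(P-a)=\{d\}$. If in addition $\mu(P)>0$, then $a$ is not
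lowest in $P$.
\end{lemma}

\begin{proof}
The voters with $\nu=0$ are completely indifferent in $P-a$. They award no
points there or in any later round, so removing them does not change $f(P-a)$.
More than half of the other voters have first class $\{d\}$ in $P-a$, so
$f(P-a)=\{d\}$ by the majority axiom. If $\mu(P)>0$, the same axiom gives
$d\notin f(P)$. By~\eqref{eq:rule}, $a$ cannot then be lowest in $P$.
\end{proof}

We need names for just three scores:
\[
  s(1,1,m-2)=(\alpha_m,\beta_m,0),\qquad s(m-1,1)=(\gamma_m,0).
\]
Call the number $m\ge3$
\begin{itemize}
  \item \emph{approval-like} if $\alpha_m>0$ and
    $s(\tau)=(\alpha_m,0,\dots,0)$ for every nontrivial order type $\tau$ on
    $m$ candidates;
  \item \emph{split-like} if $\gamma_m<\alpha_m$ and $\beta_m=0$, as is the
    case for Split-IRV.
\end{itemize}
These two conditions exclude each other.

\begin{lemma}\label{lem:dichotomy}
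Every $m\ge3$ is approval-like or split-like.
\end{lemma}

\begin{proof}
We drop the subscript $m$. The following table defines votes $u$, $v$, $w$, and
$t_c$ for $c\in B$, together with two profiles $G$ and $H$. All columns are
additive, so the last two rows follow from the first four.
\[
\begin{array}{lccccc}
  \toprule
  & S(a) & S(d) & S(b)\text{ for }b\in B & \mu & \nu\\
  \midrule
  u\colon\ a\succ d\succ B & \alpha & \beta & 0 & +1 & +1\\
  v\colon\ dB\succ a & 0 & \gamma & \gamma & -1 & 0\\
  w\colon\ aB\succ d & \gamma & 0 & \gamma & +1 & -1\\
  t_c\colon\ d\succ c\succ a(B\setminus\{c\}) & 0 & \alpha
     & \beta\text{ if }b=c,\text{ else }0 & -1 & +1\\
  \midrule
  G=2u+3v+w & 2\alpha+\gamma & 2\beta+3\gamma & 4\gamma & 0 & +1\\
  H=\sum_{c\in B}(w+t_c) & |B|\gamma & |B|\alpha & |B|\gamma+\beta & 0 & 0\\
  \bottomrule
\end{array}
\]
By Lemma~\ref{lem:margins}, $a$ is not lowest in the one-voter profile $u$.
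Hence $\alpha>0$.

\smallskip
\emph{Case 1: $\gamma<\alpha$.}
If $\beta>0$, then $a$ is the only lowest candidate in $H$. It is then also
lowest in $u+qH$ for large $q$. This profile has $\mu=\nu=1$, contradicting
Lemma~\ref{lem:margins}. So $\beta=0$, and $m$ is split-like.

\smallskip
\emph{Case 2: $\gamma\ge\alpha$.}
We claim that every profile $Q$ on $\{a,d\}\cup B$ satisfies
\begin{equation}\label{eq:key}
  \mu(Q)>0\quad\Longrightarrow\quad S_Q(a)>S_Q(d).
\end{equation}
Indeed, we have $S_G(a)\le3\gamma\le S_G(d)$, and $S_G(a)\le3\gamma<S_G(b)$ for
all $b\in B$. So if $Q$ violated~\eqref{eq:key}, then for large $q$ the profile
$Q+qG$ would have $\mu>0$ and $\nu>0$ with $a$ lowest, contradicting
Lemma~\ref{lem:margins}.

Now let $\tau$ and $\sigma$ be any nontrivial order types on $m$ candidates.
Let $Q$ consist of $q+1$ votes of type $\tau$ with $a$ in the first class and
$d$ in the second, and $q$ votes of type $\sigma$ with $d$ in the first class
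and $a$ in the last. Then $\mu(Q)=1$, so~\eqref{eq:key} gives
$(q+1)\,s(\tau)_1>(q+1)\,s(\tau)_2+q\,s(\sigma)_1$. Dividing by $q$ and letting
$q\to\infty$, we obtain
\[
  s(\tau)_1\ge s(\tau)_2+s(\sigma)_1 .
\]
The choice $\sigma=\tau$ shows that $s(\tau)_2=0$, and hence all later entries
of $s(\tau)$ vanish as well. The inequality now reads
$s(\tau)_1\ge s(\sigma)_1$ for all $\tau$ and $\sigma$. So all first entries
are equal, and their common value is $\alpha>0$. Thus $m$ is approval-like.
\end{proof}

The next lemma is the only place where clones are needed.

\begin{lemma}\label{lem:link}
Suppose that $f$ is independent of clones that every voter ranks equally. Then
either all $m\ge3$ are approval-like, or all $m\ge3$ are split-like.
\end{lemma}

\begin{proof}
For $q\ge1$, consider the profile $T_m=qu+(q+1)v$ on $m$ candidates, that is,
\[
  q\text{ votes }\ a\succ d\succ B
  \qquad\text{and}\qquad
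  q+1\text{ votes }\ dB\succ a .
\]
By Lemma~\ref{lem:dichotomy}, $\beta_m=0$. So $a$ has score $q\alpha_m$, and
every other candidate has score $(q+1)\gamma_m$.

If $m$ is approval-like, then $a$ is the only lowest candidate. As
$\nu(T_m)=q>0$, Lemma~\ref{lem:margins} gives $f(T_m)=f(T_m-a)=\{d\}$. If $m$
is split-like and $q$ is large, then $d$ is among the lowest candidates. So
$f(T_m)$ contains the non-empty set $f(T_m-d)$, and $f(T_m)\ne\{d\}$.

The set $B$ is a clone set whose members every voter ranks equally, and
deleting all but one of them turns $T_m$ into $T_3$. Hence, for every $q$, we
have $f(T_m)=\{d\}$ if and only if $f(T_3)=\{d\}$. Taking $q$ large enough for
both $m$ and $3$, we conclude that $m$ is approval-like if and only if $3$ is.
\end{proof}

\begin{lemma}\label{lem:four}
The numbers $3$ and $4$ are not both split-like.
\end{lemma}

\begin{proof}
Suppose that they are, and consider the following profile $P$ for large $q$.
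\[
\begin{array}{c@{\qquad}l@{\qquad}l@{\qquad}l}
  \toprule
  \text{voters} & P & P-a & P-a-c\\
  \midrule
  q+1 & abc\succ d       & bc\succ d       & b\succ d\\
  q   & d\succ b\succ ac & d\succ b\succ c & d\succ b\\
  1   & ab\succ d\succ c & b\succ d\succ c & b\succ d\\
  1   & ac\succ d\succ b & c\succ d\succ b & d\succ b\\
  1   & bd\succ c\succ a & bd\succ c       & b\sim d\\
  1   & cd\succ b\succ a & cd\succ b       & d\succ b\\
  \bottomrule
\end{array}
\]
In $P$, the first two rows award $(q+1)\gamma_4$ points to each of $a,b,c$, and
the larger amount $q\alpha_4$ to $d$. The last four votes all have type
$(2,1,1)$. Every candidate is in the first class of exactly two of them, and
$a$ is last in the two where it is not first. So $a$ is lowest in $P$.

In $P-a$, both $b$ and $c$ have score $(q+2)\gamma_3+\alpha_3$, while $d$ has
score $q\alpha_3+2\gamma_3$. Since $\gamma_3<\alpha_3$ and $q$ is large, $c$ is
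lowest. In $P-a-c$, there are $q+2$ votes $b\succ d$ and $q+2$ votes
$d\succ b$, so the scores are equal and $b$ is lowest.

By~\eqref{eq:rule}, $d\in f(P)$. But $q+3$ of the $2q+5$ voters back $a$
against $d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Approval-IRV satisfies both axioms by Propositions~\ref{prop:clones}
and~\ref{prop:majority}. Conversely, suppose that $f$ respects cohesive
majorities and is independent of clones that every voter ranks equally. By
Lemmas~\ref{lem:link} and~\ref{lem:four}, every $m\ge3$ is approval-like. On
two candidates, the only nontrivial type is $(1,1)$, and $s(1,1)_1>0$, because
otherwise $d$ would win in the one-voter profile $a\succ d$. So in every round,
the scores used by $f$ are a positive multiple of those used by Approval-IRV.
The two rules thus have the same lowest candidates in every profile, and
by~\eqref{eq:rule} they coincide.
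\end{proof}

\section{Conclusion and Future Work}

The proof shows what each axiom contributes. Respect for cohesive majorities
reduces all score vectors for $m$ candidates to the single inequality
$\gamma_m\ge\alpha_m$, and it forces this inequality for $m=3$ or $m=4$.
Independence of clones serves only to carry it over to the other values of $m$.
The fourth candidate is necessary: \citet{DP24} point out that Split-IRV
satisfies both axioms when there are only three.

We have relied on two features of their model, namely that score vectors are
non-increasing and that every way of breaking ties contributes winners. It
would be interesting to know whether a similarly short argument is available
for arbitrary real score vectors, or for rules with a fixed tie-breaking order.

\end{document}
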